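# Combinatorial Auctions with Bidder Conflicts via a Single Lottery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung, Henzinger, Hoefer and Starnberger studied combinatorial auctions in which a bidder loses all value as soon as one of his at most $\Delta$ competitors receives an item. Their main theorem gives an $O(\Delta\log\log\Delta/\log\Delta)$-approximation of social welfare for fractionally sub-additive valuations with demand oracles. We give a short proof of this theorem, with the better ratio $O(\Delta/\log\Delta)$. The algorithm solves a standard linear program, then a standard semi-definite program, and rounds both with one lottery. The analysis uses an exchange argument, the Gaussian moment generating function and a union bound.

## 1 Introduction

In a combinatorial auction (CA), items are divided among bidders so as to maximize total value. A bidder may also care about who else wins: an ad slot, for instance, can be worthless if a rival appears on the same page. Cheung, Henzinger, Hoefer and Starnberger [CHHS15] model such externalities by a directed graph of maximum out-degree $\Delta$. Discarding bidders at random removes all conflicts at the cost of a factor $O(\Delta)$. The main theorem of [CHHS15, Section 3] shows that a ratio of $o(\Delta)$ is attainable in polynomial time.

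We show that discarding bidders at random already gives such a ratio, provided that the coins are suitably biased and correlated. We first fix the model.

### 1.1 Auctions with Bidder Conflicts

There is a set $B$ of $n$ bidders and a set $I$ of $m$ items. Bidder $i$ has a valuation $v_i:2^I\to\mathbb R_{\ge0}$. The *conflict graph* $G=(B,E)$ is directed and has no loops. We write $N(i)$ for the set of out-neighbors of $i$, and $\Delta\ge2$ for an upper bound on all $|N(i)|$. A set of bidders is *independent* if it spans no edge.

An *allocation* $T=(T_i)_{i\in B}$ consists of pairwise disjoint sets of items. Bidder $i$ obtains value $v_i(T_i)$ if $T_j=\emptyset$ for all $j\in N(i)$, and value $0$ otherwise. The social welfare $SW(T)$ is the sum of these values, and $\mathrm{OPT}$ is its maximum.

Given item prices $p$, a *demand oracle* for bidder $i$ returns a set $S$ maximizing $v_i(S)-\sum_{k\in S}p_k$. As in [CHHS15], algorithms may be randomized, and guarantees refer to expected welfare.

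### 1.2 Our Contribution

We consider the same class of valuations as [CHHS15].

**Definition 1** (see [Fei09]). A valuation $v$ is *fractionally sub-additive* (FSA) if $v(S)\le\sum_T\alpha_Tv(T)$ whenever the weights $\alpha_T\in[0,1]$ satisfy $\sum_{T\ni k}\alpha_T\ge1$ for every $k\in S$. In particular, $v(\emptyset)=0$.

For FSA bidders with demand oracles we obtain the ratio $O(\Delta/\log\Delta)$ (Theorem 1).

The proof in [CHHS15] merges a linear program (LP) and a semi-definite program (SDP) into a cone program of exponential size. Solving it requires conic duality and the verification of Slater's condition. The bidders are then split into three classes, each with its own rounding. The analysis imports Halperin's rounding theorem [Hal02] and the fair contention resolution of Feige and Vondrák [FV10], and it needs a monotonicity lemma for the latter.

Two observations replace all of this.

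1. If the LP may sell each item about $\sqrt\Delta$ times, it can be solved first, ignoring conflicts. Its solution then serves only as a list of vertex weights for the SDP and as a source of bundles.
2. If bidders are sampled with log-normal probabilities, one moment identity bounds the losses from both conflicts and oversold items. No bidder classes or Gaussian tail estimates are needed.

The only outside results we use are that the two standard programs can be solved in polynomial time.

### 1.3 Related Work

Auctions with externalities were studied by Jehiel, Moldovanu and Stacchetti [JMS96], and conflict constraints in sponsored search by Papadimitriou and Garcia-Molina [PG12]. The closest work is [CHHS15], to which we owe the plan of using the auction LP together with an independent set SDP. Sampling bundles first and resolving conflicts afterwards also appears there, for one of the three classes. It is an instance of rounding with alteration [CVZ11]. We know of no other proof of their theorem. Their results on truthfulness, item conflicts and sponsored search are not treated here.

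The problem contains weighted independent set (WIS). Our SDP is the weighted theta function of Lovász [Lov79, GLS88]. Rounding by a Gaussian vector, so that adjacent vertices become negatively correlated, is the idea of Karger, Motwani and Sudan [KMS98]. It led to the ratio $O(\Delta\log\log\Delta/\log\Delta)$ for independent set in graphs of maximum degree $\Delta$ [AK98, Hal00, Hal02]. These algorithms threshold the Gaussian projections, whereas we exponentiate them. The resulting moment identity is familiar from log-Gaussian Cox processes [MSW98].

For unweighted graphs of maximum degree $\Delta$, Bansal [Ban15] obtained $O(\Delta/\log\Delta)$ using polylogarithmically many levels of an SDP hierarchy. Bansal, Gupta and Guruganesh [BGG18] obtained $\widetilde O(\Delta/\log^2\Delta)$ in time $\mathrm{poly}(n)\,2^{O(\Delta)}$. Our running time is polynomial for all $\Delta$. Chan [Cha13] proved hardness of approximation within $\Omega(\Delta/\log^4\Delta)$ for large constant $\Delta$.

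## 2 CA with Bidder Conflicts via a Correlated Lottery

**Theorem 1.** *For CA with bidder conflicts, where every bidder has an FSA valuation and a demand oracle, there is a randomized $\mathrm{poly}(m,n)$-time algorithm whose expected social welfare is $\Omega(\log\Delta/\Delta)\cdot\mathrm{OPT}$.*

Sections 2.1 and 2.2 recall the two programs. Section 2.3 gives the algorithm, Section 2.4 the intuition, and Section 2.5 the proof. Routine matters of numerical precision are left to Appendix A. Throughout,
$$c:=\lceil\sqrt\Delta\,\rceil,\qquad \lambda:=\sqrt{\ln c},\qquad\text{so that}\quad \Delta\le c^2\le2\Delta .$$

### 2.1 CA with No Conflicts

We use the usual configuration LP, but with $c$ copies of every item. It has a variable $x_{i,S}\ge0$ for each bidder $i$ and each nonempty $S\subseteq I$:
$$\max\ \sum_{i,S}v_i(S)\,x_{i,S}\quad\text{s.t.}\quad\sum_Sx_{i,S}\le1\ \ (i\in B),\qquad\sum_i\sum_{S\ni k}x_{i,S}\le c\ \ (k\in I).\tag{LP}$$
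Demand oracles separate its dual. Hence an optimal solution with polynomial support can be found in polynomial time [NS06, BN09].

We need one property of FSA valuations, due to Feige [Fei09, Proposition 2.3].

**Lemma 2.** *Let $v$ be FSA and $q>0$. If a random set $R\subseteq S$ contains each item of $S$ with probability at least $q$, then $\mathbf E[v(R)]\ge q\,v(S)$.*

*Proof.* Apply Definition 1 with $\alpha_T=\min\{1,\Pr[R=T]/q\}$. ∎

### 2.2 Weighted Independent Set

For weights $Z_i\ge0$, the standard SDP has vector variables $y_0$ and $y_i$ $(i\in B)$ in $\mathbb R^{n+1}$:
$$\max\ \sum_iZ_i\|y_i\|^2\quad\text{s.t.}\quad\|y_0\|=1,\qquad y_0\cdot y_i=\|y_i\|^2\ \ (i\in B),\qquad y_i\cdot y_j=0\ \ ((i,j)\in E).\tag{SDP}$$
Its optimum is at least the weight of any independent set $O$: take $y_i=y_0$ for $i\in O$ and $y_i=0$ otherwise.

Given a solution, put $u_0=y_0$, $a_i=\|y_i\|$ and $u_i=y_i/a_i$, with $u_i=0$ if $a_i=0$. Then for all $i,j\in B$,
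$$u_0\cdot u_i=a_i\ge0,\qquad u_i\cdot u_j\le1,\qquad u_i\cdot u_j=0\ \text{ if }(i,j)\in E.\tag{1}$$

### 2.3 Algorithm

1. Solve (LP) to obtain $x$. Let $Z_i=\sum_Sv_i(S)\,x_{i,S}$ and $Z=\sum_iZ_i$.

2. Solve (SDP) with the weights $Z_i$ to obtain the numbers $a_i$ and the vectors $u_0,u_i$.

3. Draw a standard Gaussian vector $g\in\mathbb R^{n+1}$, and for each bidder $i$ set
$$w_i=\lambda u_i-u_0,\qquad\pi_i=\frac{e^{\lambda a_i}}{6e\,c^2},\qquad\xi_i=\pi_i\exp\Big(g\cdot w_i-\tfrac12\|w_i\|^2\Big).$$
Given $g$, declare each bidder $i$ *active* independently with probability $\min\{1,\xi_i\}$.

4. Independently of each other and of Step 3, draw sets $S_i$ with $\Pr[S_i=S]=x_{i,S}$, where $S_i=\emptyset$ takes the remaining probability. If $i$ is active and no bidder in $N(i)$ is active, give $i$ the set
$$T_i=S_i\setminus\bigcup_{j\ne i,\ j\text{ active}}S_j .$$
Otherwise let $T_i=\emptyset$.

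The sets $T_i$ are disjoint, and a bidder who receives an item has no out-neighbor who receives one. Therefore $SW(T)=\sum_iv_i(T_i)$.

### 2.4 Intuitions on the Algorithm

A uniform lottery activates each bidder with probability about $1/\Delta$. At that rate an item is seldom requested twice, even if the LP has sold it $c$ times. So overselling costs little.

We would like to raise the probability of bidder $j$ by the factor $e^{\lambda a_j}$, which favors the bidders that the SDP prefers. The danger is that $j$ then blocks other bidders more often. But $w_i\cdot w_j$ contains the term $-\lambda a_j$, so from the viewpoint of an active bidder $i$, the correlation cancels the advantage of $j$. What remains is at most the uniform rate times $c^{\,u_i\cdot u_j}$. This factor equals $1$ for the at most $c^2$ competitors of $i$. It is at most $c$ for the rivals for any given item, whose total LP mass is at most $c$.

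### 2.5 Analysis

**Analysis on Steps 1 and 2.** The two programs together bound the optimum.

**Lemma 3.** $\displaystyle\mathrm{OPT}\le\frac Zc+\sum_ia_i^2Z_i$.

*Proof.* Fix an optimal allocation. Let $O$ be the set of bidders who obtain positive value in it, and put $Z(O)=\sum_{i\in O}Z_i$. Every bidder in $O$ receives an item and none of his out-neighbors does. So $O$ is independent, and $Z(O)\le\sum_ia_i^2Z_i$ by Section 2.2.

Now modify $x$. Give each bidder in $O$ his bundle from the optimal allocation, with weight $1$, in place of his old bundles. Multiply the variables of all other bidders by $1-1/c$. Each item is now sold at most $1+(c-1)$ times, so the new point is feasible for (LP). Since $x$ is optimal,
$$Z\ge\mathrm{OPT}+(1-1/c)\big(Z-Z(O)\big)\ge\mathrm{OPT}+Z-Z/c-Z(O).$$
Thus $\mathrm{OPT}\le Z/c+Z(O)$. ∎

**Analysis on Step 3.** Let $A_i$ be the event that bidder $i$ is active.

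**Lemma 4.** *For all bidders $i\ne j$,*
$$\Pr[A_i]\ge\pi_i-\frac{\pi_i}{6c},\qquad\Pr[A_i\cap A_j]\le\frac{\pi_i}{6c},\qquad\Pr[A_i\cap A_j]\le\frac{\pi_i}{6c^2}\ \text{ if }j\in N(i).$$

*Proof.* The identity $\mathbf E[e^{g\cdot w}]=e^{\|w\|^2/2}$ gives $\mathbf E[\xi_i]=\pi_i$ and $\mathbf E[\xi_i\xi_j]=\pi_i\pi_je^{w_i\cdot w_j}$, where $j=i$ is allowed. By (1),
$$w_i\cdot w_j=\lambda^2\,u_i\cdot u_j-\lambda a_i-\lambda a_j+1 .$$
Substituting the values of $\pi_j$ and $\lambda^2$, we get
$$\mathbf E[\xi_i\xi_j]=\frac{\pi_i}{6c^2}\;c^{\,u_i\cdot u_j}\,e^{-\lambda a_i}\le\frac{\pi_i}{6c^2}\;c^{\,u_i\cdot u_j}.\tag{2}$$
Since $\min\{1,t\}\ge t-t^2$ for $t\ge0$, we have $\Pr[A_i]\ge\mathbf E[\xi_i]-\mathbf E[\xi_i^2]$. For $j\ne i$, independence given $g$ yields $\Pr[A_i\cap A_j]\le\mathbf E[\xi_i\xi_j]$. All three bounds now follow from (1) and (2). ∎

**Analysis on Step 4.** A union bound handles conflicts and oversold items together.

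**Lemma 5.** *Every bidder $i$ satisfies $\mathbf E[v_i(T_i)]\ge\pi_iZ_i/2$.*

*Proof.* Fix $S$ with $x_{i,S}>0$ and an item $k\in S$, and condition on $S_i=S$. This affects neither Step 3 nor the other sets $S_j$. If $i$ is active, he receives $k$ unless some $j\in N(i)$ is active or some active $j\ne i$ has $k\in S_j$. Hence
$$\begin{aligned}\Pr[k\in T_i\mid S_i=S]&\ge\Pr[A_i]-\sum_{j\in N(i)}\Pr[A_i\cap A_j]-\sum_{j\ne i}\Pr[A_i\cap A_j]\,\Pr[k\in S_j]\\&\ge\pi_i\Big(1-\frac1{6c}-\frac{\Delta}{6c^2}-\frac{c}{6c}\Big)\ \ge\ \frac{\pi_i}2 .\end{aligned}$$
The second line uses Lemma 4, the LP constraint $\sum_j\Pr[k\in S_j]\le c$, and $\Delta\le c^2$. Lemma 2 now gives $\mathbf E[v_i(T_i)\mid S_i=S]\ge\pi_iv_i(S)/2$. Multiply by $x_{i,S}$ and sum over $S$. ∎

**Proof of Theorem 1.** We use, in this order, Lemma 5, the inequality $e^t\ge1+t^2/2$ for $t\ge0$, and Lemma 3 together with $\frac{\ln c}{2c}\le1$:
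$$\mathbf E[SW(T)]\ \ge\ \frac1{12e\,c^2}\sum_ie^{\lambda a_i}Z_i\ \ge\ \frac1{12e\,c^2}\Big(Z+\frac{\ln c}2\sum_ia_i^2Z_i\Big)\ \ge\ \frac{\ln c}{24e\,c^2}\,\mathrm{OPT}.$$
As $\Delta\le c^2\le2\Delta$, the right-hand side is at least $\frac{\ln\Delta}{96e\,\Delta}\,\mathrm{OPT}$. All four steps run in polynomial time, and finite precision costs only a constant factor (Appendix A). ∎

### 2.6 Discussion

As in [CHHS15], the auction result specializes to WIS.

**Proposition 6.** *WIS in directed graphs of out-degree at most $\Delta$ has a randomized polynomial-time $O(\Delta/\log\Delta)$-approximation algorithm.*

*Proof.* Turn each vertex into a bidder who values only one private item, at the weight of the vertex. The bidders who obtain positive value in an allocation form an independent set whose weight is the welfare. Conversely, any independent set can be served in full. ∎

After orienting edges, this covers undirected graphs of maximum degree or degeneracy at most $\Delta$. We are not aware of an earlier statement of this ratio for the weighted problem in polynomial time.

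The algorithm does not settle the questions in [CHHS15] on truthfulness and item conflicts. In particular, the lottery depends on the bids through the weights $Z_i$.

## A Details Omitted in Section 2

As usual, values are rationals of polynomial bit length, and we may assume $\Delta\le\max\{2,n\}$.

**Step 1.** The dual of (LP) minimizes $\sum_it_i+c\sum_kp_k$ over $t,p\ge0$, subject to $t_i\ge v_i(S)-\sum_{k\in S}p_k$ for all $i$ and $S$. These constraints do not involve $c$. They are separated by one demand query and one value query per bidder, and a value query can be simulated by polynomially many demand queries [BN09]. The ellipsoid method therefore solves the dual. Restricting (LP) to the polynomially many sets generated along the way yields an optimal $x$ [GLS88].

**Step 2.** If $Z=0$, then $\mathrm{OPT}=0$ and there is nothing to do. Otherwise, for any $\varepsilon>0$, the ellipsoid method finds a feasible rational Gram matrix for (SDP) within additive error $\varepsilon$ of the optimum, in time polynomial in the input size and $\log(1/\varepsilon)$ [GLS88]. Take $\varepsilon=\frac12\max_iZ_i$. Since singletons are independent, this gives at least half of the optimum. Lemma 3 then holds with its right-hand side doubled, and Lemmas 4 and 5 use only feasibility.

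**Steps 3 and 4.** Computing the vectors, the Gaussian and the sampling probabilities to polynomially many bits changes the joint law of the active set and the sets $S_i$ by an exponentially small total variation distance $\delta$. The output is always an allocation, so its welfare lies in $[0,\mathrm{OPT}]$. The expected welfare thus changes by at most $\delta\cdot\mathrm{OPT}$, which is negligible against the bound of Theorem 1.
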